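\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sF}{\mathsf F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf Envelope Algebras of Partial Actions of Locally Compact\\[1mm]
Groups as \'Etale Groupoid C*-Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the envelope C*-algebra of a partial action of an arbitrary locally
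compact group $G$ on a paracompact locally compact space is isomorphic to the
C*-algebra of an explicit \'etale equivalence relation. Exel, Giordano and
Gon\c calves proved this for countable discrete groups. We show that
paracompactness can be omitted if and only if $G$ is discrete. We also characterize
the partial actions whose envelope action comes, up to a cocycle, from an action on
an \'etale equivalence relation. All partial actions of $G$ on paracompact locally
compact spaces have this property if and only if the identity component of $G$ is
compact.
\end{abstract}

\section{Introduction}

Abadie \cite{Ab} showed that a partial action of a locally compact group $G$ on a
locally compact space $X$ is the restriction of a global action on a space $X^e$,
which need not be Hausdorff. The substitute for $C_0(X^e)$ is the envelope algebra
$k(B)$, an algebra of integral kernels which carries a global action $\beta$ of $G$.
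For countable discrete $G$, the main theorem of Exel, Giordano and Gon\c calves
\cite{EGG} identifies $k(B)$ with the C*-algebra of the \'etale equivalence relation
$R$ on $G\times X$ that defines $X^e$. Under this identification $\beta$ comes from
an action of $G$ on $R$.

If $G$ is not discrete, as for the flow of an incomplete vector field, then $R$ is
not \'etale. The results we know of in this generality are of two kinds. First,
$k(B)$ is a crossed product by a dual coaction \cite{Ab}, and such crossed products
are described by skew products. See \cite{KQR} for discrete groups and \cite{KMQW}
for locally compact ones. The groupoids obtained in this way are \'etale only when
$G$ is discrete. Second, $k(B)$ is a Fell algebra, and separable Fell algebras are
described by twisted \'etale equivalence relations up to Morita equivalence
\cite{HKS,CHR}. This does not determine the isomorphism class of $k(B)$, and it does
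not take $\beta$ into account.

Here we remove every hypothesis on the group from the theorem of \cite{EGG} and keep
its conclusion. Choose a subset $S\subseteq G$ that meets each open set $V$ in
exactly $\dim L^2(V)$ points. Such sets always exist. For a discrete group $S=G$, and
for a second countable group $S$ is any countable dense subset. Give $S$ the discrete
topology and let $R_S$ be the restriction of $R$ to $S\times X$. This relation is
\'etale, and our main result, Theorem \ref{main}, is that
\[
k(B)\cong C^*(R_S)\qquad\text{whenever $X$ is paracompact.}
\]
It follows from a theorem about Fell bundles with possibly noncommutative unit fibre.
The hypothesis on $X$ cannot be dropped for any non-discrete group. Each such group
has a partial action whose envelope algebra is not the C*-algebra of any \'etale
groupoid (Theorem \ref{sharp}).

We then settle the corresponding question for $\beta$. For paracompact $X$, the action
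$\beta$ is cocycle conjugate to one coming from an \'etale equivalence relation
exactly when the partial action can be cut down, near each point, to a partial action
with closed graph (Theorem \ref{equiv}). This holds for all free partial actions. It
holds for all partial actions of $G$ exactly when the identity component of $G$ is
compact (Theorem \ref{groups}).

Several ideas in the proofs are borrowed. Stabilization of Hilbert modules and
partitions of unity were used by Hilsum and Skandalis \cite{HS}, and by Debord and
Skandalis \cite{DS}, to prove stability of C*-algebras of foliations and Lie
groupoids. Our argument is in the same spirit, and uses a lemma of Brown \cite{Br}
and the Eilenberg swindle. The passage from Morita equivalence to cocycle conjugacy
follows Combes \cite{Co}. The obstruction in Theorem \ref{sharp} is the absence of a
commutative approximate unit, a phenomenon found by Akemann \cite{Ak}; see also
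\cite{BK}.

Section 2 collects what we need about envelope algebras. In Section 3 we study when
$X^e$ is covered by a Hausdorff $G$-space. Section 4 contains the isomorphism theorem,
its sharpness, and an application to AF-algebras. Section 5 treats the envelope
action.

\section{Partial actions and envelope algebras}

Locally compact spaces and groups are Hausdorff, and no countability is assumed
unless stated. A locally compact space is paracompact if and only if it is a disjoint
union of $\sigma$-compact open sets. An \emph{\'etale equivalence relation} is an
equivalence relation with a locally compact groupoid topology for which the range map
is a local homeomorphism. Throughout, $G$ is a locally compact group with a left Haar
measure, modular function $\Delta$ and identity component $G_0$.

\begin{defn}
A partial action $h$ of $G$ on a locally compact space $X$ consists of open sets
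$X_t$ and homeomorphisms $h_t:X_{t^{-1}}\to X_t$, $t\in G$, such that
$h_e=\mathrm{id}_X$, $h_{st}$ extends $h_sh_t$, the set $\{(t,x):x\in X_{t^{-1}}\}$ is
open, and $(t,x)\mapsto h_t(x)$ is continuous on it. The envelope space $X^e$ is the
quotient of $G\times X$ by the relation
\[
R:\qquad (r,x)\sim(s,y)\iff x\in X_{r^{-1}s}\ \text{ and }\ h_{s^{-1}r}(x)=y .
\]
\end{defn}

Left translation induces a continuous action $(t,y)\mapsto ty$ on $X^e$. The space $X$
is an open subset of $X^e$ meeting every orbit, $X_t=X\cap tX$, and $h_t(x)=tx$. These
properties characterize $X^e$. Moreover, $X^e$ is Hausdorff if and only if the graph
$\{(t,x,h_t(x))\}$ is closed in $G\times X\times X$. All of this is in \cite{Ab}.

\begin{defn}
For $S\subseteq G$, let $R_S$ be the restriction of $R$ to $S\times X$. We give $S$
the discrete topology and $R_S$ the topology of $(S\times X)^2$.
\end{defn}

The relation $R_S$ is \'etale, since it is the disjoint union over $r,s\in S$ of the
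open graphs of the maps $h_{s^{-1}r}$. For a countable subgroup $S$ it is the relation
attached in \cite{EGG} to the restriction of $h$ to $S$.

Let $B=(B_t)_{t\in G}$ be a Fell bundle \cite{FD}. The continuous compactly supported
maps $k:G\times G\to B$ with $k(r,s)\in B_{rs^{-1}}$ form a $*$-algebra under
\[
(k*l)(r,s)=\int k(r,t)l(t,s)\,dt,\qquad k^*(r,s)=k(s,r)^* .
\]
Complete it in the norm $(\iint\|k(r,s)\|^2)^{1/2}$. The enveloping C*-algebra of the
completion is $k(B)$, and $\beta_t(k)(r,s)=\Delta(t)k(rt,st)$. The \emph{envelope
algebra} and \emph{envelope action} of $h$ are obtained from the bundle
$B_t=C_0(X_t)\delta_t$, topologized as a subset of $G\times C_0(X)$, with
\[
(f\delta_t)(f'\delta_u)=f\cdot(f'\circ h_{t^{-1}})\,\delta_{tu},\qquad
(f\delta_t)^*=(\bar f\circ h_t)\,\delta_{t^{-1}} .
\]

For a general $B$, fix a nondegenerate representation on a Hilbert space $\HH$ which
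is faithful on $B_e$, for instance a regular representation. We regard each $B_t$ as a
space of operators on $\HH$. Let $T$ be either $G$ with Haar measure, or a subset $S$
with the discrete topology and counting measure. For $g\in G$ let $\Gamma_g(T)$ be the
space of continuous compactly supported $\xi:T\to B$ with $\xi(r)\in B_{rg^{-1}}$. Each
$\xi$ is an operator $\HH\to L^2(T,\HH)$, given by $(\xi v)(r)=\xi(r)v$, and
\begin{equation}\label{est}
\xi^*\eta=\int_T\xi(r)^*\eta(r)\,dr\in B_e,\qquad
\|\xi\|^2\le\int_T\|\xi(r)\|^2dr\qquad(\xi,\eta\in\Gamma_g(T)).
\end{equation}
Thus the norm closure $E_g(T)$ of $\Gamma_g(T)$ is a Hilbert $B_e$-module. Put
\[
k_T(B)=\overline{\operatorname{span}}\,\{\xi\eta^*:\ \xi,\eta\in E_g(T),\ g\in G\}.
\]
Note that $k_S(B)$ is the closure of the finitely supported $S\times S$ matrices with
$(r,s)$ entry in $B_{rs^{-1}}$.

We use the following facts from \cite{Ab}; see also \cite[Section 2]{Ab2}. The kernels
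$\xi(r)\eta(s)^*$ with $\xi,\eta\in\Gamma_g(G)$ span an ideal whose closure $I_g$ in
$k(B)$ is canonically the algebra of compact operators on the full Hilbert
$B_e$-module $E_g(G)$. The sum of the ideals $I_g$ is dense in $k(B)$.

The representation of $k(B)$ by integral operators on $L^2(G,\HH)$ is therefore
faithful on each $I_g$. Its kernel annihilates every $I_g$, so it is zero. Hence
\begin{equation}\label{concrete}
k(B)\cong k_G(B).
\end{equation}

In the rest of this section $B$ is the bundle of a partial action $h$. For $y\in X^e$
put $O_y=\{r\in G:ry\in X\}$. For a kernel $k$, let $\pi_y(k)$ be the operator on
$L^2(O_y)$ with scalar kernel $k(r,s)(ry)$. This defines a representation of $k(B)$.
We record an explicit form of Abadie's description of the spectrum.

\begin{prop}\label{spec}
We have $\pi_y(k(B))=\KK(L^2(O_y))$, and $y\mapsto[\pi_y]$ is an equivariant
homeomorphism of $X^e$ onto the spectrum of $k(B)$. In particular $k(B)$ is liminal.
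\end{prop}

\begin{proof}
For $\xi\in\Gamma_g(G)$ and $r\in O_y$ put $\tilde\xi(r,y)=\xi(r)(ry)$. This vanishes
unless $gy\in X$, and every continuous compactly supported function on
$\{(r,y):ry\in X,\ gy\in X\}$ arises in this way. The formulas for the bundle give
\begin{equation}\label{rankone}
(\xi(r)\eta(s)^*)(ry)=\tilde\xi(r,y)\overline{\tilde\eta(s,y)},\qquad
(\xi^*\eta)(gy)=\int_{O_y}\overline{\tilde\xi(r,y)}\,\tilde\eta(r,y)\,dr ,
\end{equation}
the second when $gy\in X$. So $\pi_y$ vanishes on $I_g$ if $gy\notin X$. Otherwise its
restriction to $I_g$ is induced by $E_g(G)$ from evaluation at $gy$. Hence
$y\mapsto[\pi_y]$ maps $g^{-1}X$ homeomorphically onto the spectrum of $I_g$, and maps
no other point into that spectrum. These open sets cover the two spaces. Finally, right
translation by $t$ gives a unitary equivalence between $\pi_{ty}\circ\beta_t$ and
$\pi_y$.
\end{proof}

The next proposition is the computation of \cite{EGG}, carried out for a subset of $G$.

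\begin{prop}\label{disc}
For every $S\subseteq G$ we have $C^*(R_S)=C^*_r(R_S)\cong k_{S^{-1}}(B)$. If $G$ is
discrete and $S=G$, the isomorphism carries the action induced by $t(r,x)=(tr,x)$ to
$\beta$.
\end{prop}

\begin{proof}
For $f\in C_c(R_S)$ define $f_{r,s}\in C_c(X_{r^{-1}s})$ by
$f_{r,s}(x)=f(r,x,s,h_{s^{-1}r}(x))$. Send $f$ to the matrix with $(r^{-1},s^{-1})$
entry $f_{r,s}\delta_{r^{-1}s}$. Since
\[
(f*f')_{r,u}=\sum_sf_{r,s}\cdot(f'_{s,u}\circ h_{s^{-1}r}),\qquad
(f^*)_{r,s}=\overline{f_{s,r}}\circ h_{s^{-1}r},
\]
this is an injective $*$-homomorphism with dense range. It is equivariant in the case
stated.

It remains to see that $C_c(R_S)$ has only one C*-norm. Any C*-norm is the supremum
norm on each diagonal entry, because $C_c(X)$ is a union of C*-algebras. By the
C*-identity the same holds for every entry. Cutting down by diagonal functions, we get
$\max\|f_{r,s}\|_\infty\le\|f\|\le\sum\|f_{r,s}\|_\infty$. So any two C*-norms are
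equivalent, and therefore equal, on $C_c(R_F)$ for each finite $F\subseteq S$.
\end{proof}

\section{Partial actions whose envelope space is covered by a Hausdorff $G$-space}

For discrete $G$, the quotient map $G\times X\to X^e$ is an equivariant local
homeomorphism defined on a Hausdorff space. We now determine when a map of this kind
exists in general. The results are used in Section 5.

\begin{defn}
A partial action $h$ is \emph{locally globalizable} if each $x\in X$ has an open
neighbourhood $U$ carrying a partial action $h'$ of $G$ such that each $h'_t$ is a
restriction of $h_t$ and the graph of $h'$ is closed in $G\times U\times U$.
\end{defn}

\begin{prop}\label{cover}
Let $X$ be the disjoint union of $\sigma$-compact open sets $X^i$, and let $H$ be a
$\sigma$-compact open subgroup of $G$. Then $h$ is locally globalizable if and only if
there are a locally compact $G$-space $Z$ and an equivariant surjective local
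homeomorphism $\psi:Z\to X^e$. In that case $Z$ can be chosen to be a disjoint union of
$\sigma$-compact open sets $Z_{C,i}$, where $C$ runs over the right cosets of $H$, with
$\psi(Z_{C,i})=C^{-1}X^i$.
\end{prop}

\begin{proof}
Given $\psi$ and $x$, choose an open subset of $Z$ which $\psi$ maps homeomorphically
onto a neighbourhood $U\subseteq X$ of $x$. The restriction of the action to this
subset has closed graph, since $Z$ is Hausdorff. Transport it to $U$ to obtain $h'$.

Conversely, let $x\in X^i$ and let $U,h'$ be as in the definition. The graph remains
closed if we restrict $h'$ to a smaller open set, or if we replace $h'_t$ by the empty
map for all $t\notin H$. We do both, arranging that $U$ is a $\sigma$-compact subset of
$X^i$. The envelope space $U^e$ of $h'$ is Hausdorff and locally compact. It is the
disjoint union of the $\sigma$-compact open sets $C^{-1}U$. The inclusion $U\subseteq X$
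extends to an equivariant map $U^e\to X^e$, which restricts to an open embedding on each
translate of $U$. Cover each $X^i$ by countably many such sets $U$, and let $Z$ be the
disjoint union of all the resulting spaces $U^e$.
\end{proof}

\begin{prop}\label{isotropy}
If every isotropy group $G_x=\{t:tx=x\}$ has compact identity component, then $h$ is
locally globalizable. In particular this is so if $h$ is free or $G_0$ is compact.
\end{prop}

\begin{proof}
The subgroup $G_x$ is locally closed, hence closed. By van Dantzig's theorem, applied to
$G_x/(G_x)_0$, it has a compact open subgroup $L$. The set
$O_x\setminus(G_x\setminus L)$ is open in $G$ and contains $L=L^2$. So it contains
$\overline N^2$ for some symmetric, relatively compact open set $N\supseteq L$. Put
$F=\overline N^2\setminus N$. Then $Fx$ is a compact subset of $X\setminus\{x\}$. By
compactness there is an open neighbourhood $U\subseteq X$ of $x$ with
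\[
\overline N^2U\subseteq X,\qquad FU\cap U=\emptyset .
\]
Let $h'_t$ be the restriction of $h_t$ to $U\cap t^{-1}U$ for $t\in N$, and the empty map
for $t\notin N$. If $h'_sh'_t(u)$ is defined, then $st\in N^2\setminus F\subseteq N$. So
$h'$ is a partial action. Its graph equals
$\{(t,u,v)\in\overline N\times U\times U:tu=v\}$, which is closed because $\overline NU$
lies in the Hausdorff space $X$.
\end{proof}

The following flow will turn out not to be locally globalizable.

\begin{example}\label{flow}
Let $W$ be the one-point compactification of $\R\times[0,1)$, with the flow
$t\cdot(u,v)=(u+t,v)$ fixing $\infty$. Let $X=W\setminus\{(0,0)\}$. Define
$h_t(x)=t\cdot x$ whenever $s\cdot x\in X$ for all $s$ between $0$ and $t$. There is a
continuous equivariant map $\rho:X^e\to W$ extending the inclusion. It is two-to-one
over $\R\times\{0\}$ and one-to-one elsewhere. Hence each point of
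$(\R\times(0,1))\cup\{\infty\}$ can be separated from every other point of $X^e$ by open
sets.

Let $(a_u)_{u\in\R}$ be the trajectory in $X^e$ with $a_u=(u,0)\in X$ for $u<0$. Then
$(u,v)\to a_u$ as $v\downarrow0$, for every $u$. As $u\to+\infty$ the points $a_u$ have
no cluster point. Indeed, applying $\rho$ shows that the only candidate is $\infty$, and
$X$ is a neighbourhood of $\infty$ which contains no $a_u$ with $u\ge0$.
\end{example}

\section{The envelope algebra as the C*-algebra of an \'etale equivalence relation}

By \eqref{concrete} and Proposition \ref{disc}, we have to compare $k_G(B)$ with
$k_S(B)$. We first describe the suitable sets $S$.

\begin{defn}
A \emph{sample} of $G$ is a subset $S$ such that $|S\cap V|=\dim L^2(V)$ for every open
$V\subseteq G$, where $\dim$ is the cardinality of an orthonormal basis.
\end{defn}

The only sample of a discrete group is the group itself. The samples of a second
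countable group are its countable dense subsets. If $S$ is a sample, so is $S^{-1}$.

Whenever $G$ is not discrete, we fix a $\sigma$-compact open subgroup $H$ and put
$\kappa=\dim L^2(H)$. The letter $C$ denotes a right coset of $H$.

\begin{lemma}\label{card}
Suppose $G$ is not discrete.
\begin{enumerate}
\item[(i)] $\kappa$ is infinite, and $\dim L^2(W)=\kappa$ for every Borel set
$W\subseteq C$ of positive measure.
\item[(ii)] $G$ has a sample.
\item[(iii)] Let $T$ be $G$ or a sample, and let $V_1,V_2,\dots$ be nonempty open subsets
of $C$. There are pairwise disjoint measurable sets $W_n\subseteq T\cap V_n$ with
$\dim L^2(W_n)=\kappa$ for the measure of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Haar measure has no atoms, so $L^2(W)$ is infinite dimensional. Right translation
preserves the measure class, so we may take $C=H$. Among the countable unions of left
$H$-translates of $W$, choose one which maximizes a finite measure on $H$ equivalent to
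Haar measure. Its indicator function is translation invariant in $L^\infty(H)$, hence
equals $1$. Thus $\kappa\le\aleph_0\cdot\dim L^2(W)=\dim L^2(W)\le\kappa$.

(ii) The weight of $H$ is $\kappa$. Indeed, the regular representation embeds $H$ in the
unitary group of $L^2(H)$, whose strong topology has weight at most $\kappa$. In the
other direction, $C_c(H)$ has an $L^2$-dense subset of cardinality at most the weight.
The weight of a locally compact space does not exceed its cardinality
\cite[Section 3.3]{En}, and countably many translates of any nonempty open subset cover
$H$. So every nonempty open subset of $C$ has at least $\kappa$ points. For each $C$ take
a base of cardinality $\kappa$ and choose $\kappa$ points in each nonempty member. By (i)
the chosen points form a sample.

(iii) For $T=G$, choose nonempty open sets $U_n\subseteq V_n$ of finite measure, each of
measure at most a third of that of its predecessor. Then
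$W_n=U_n\setminus\bigcup_{m>n}U_m$ has positive measure. For a sample, enumerate
$\mathbb N\times\kappa$ in order type $\kappa$, and at stage $(n,\alpha)$ put into $W_n$
a point of $T\cap V_n$ not used before.
\end{proof}

Next we set up some bookkeeping for the spaces $E_g(T)$.

\begin{defn}
A \emph{system} $\sM$ is a Hilbert space $\HH_\sM$ together with norm closed subspaces
$\sM_g\subseteq\mathcal B(\HH,\HH_\sM)$, $g\in G$. We write $\sM\le\sN$ if there is an
isometry $w:\HH_\sM\to\HH_\sN$ with
\[
w\sM_g\subseteq\sN_g\quad\text{and}\quad w^*\sN_g\subseteq\sM_g\qquad(g\in G).
\]
We write $\sM\cong\sN$ if $w$ can be chosen unitary. The closed span of the sets
$\sM_g\sM_g^*$ is denoted by $\KK(\sM)$.
\end{defn}

A unitary as above conjugates $\KK(\sM)$ onto $\KK(\sN)$. Direct sums of systems are
formed by taking the direct sum of the Hilbert spaces and, for each $g$, the closure of
the algebraic direct sum of the operator spaces. For a Hilbert space $\mathcal E$, the
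system $\mathcal E\otimes\sM$ has $g$-th space the closed span of the operators
$x\otimes\xi$ with $x\in\mathcal E$, $\xi\in\sM_g$. It is isomorphic to the direct sum of
$\dim\mathcal E$ copies of $\sM$.

\begin{lemma}\label{swindle}
If $\sM\le\sN\le\sM$ and $\sN\cong\ell^2\otimes\sN$, then $\sM\cong\sN$.
\end{lemma}

\begin{proof}
Cutting by $1-ww^*$, we get systems $\sM',\sN'$ with $\sN\cong\sM\oplus\sM'$ and
$\sM\cong\sN\oplus\sN'$. Then $\sN\cong\ell^2\otimes(\sM\oplus\sM')\cong\sM\oplus\sN$, and
$\sM\cong\sN\oplus\sN\oplus\sN'\cong\sN\oplus\sM$.
\end{proof}

The following partition of unity is a variant of \cite[Lemma 2.3]{Br}.

\begin{lemma}\label{unity}
Let $D$ be a $\sigma$-unital C*-algebra. Let $\mathcal P\subseteq D_+$ generate $D$ as a
closed ideal and satisfy $d^*\mathcal Pd\subseteq\mathcal P$ for all $d$ in the
unitization. Then there is a sequence in $\mathcal P$ whose partial sums form an
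approximate unit of contractions.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of finite sums from $\mathcal P$, directed by the order of $D$.
For $x\in\Sigma$ the contraction $u_x=(1+x)^{-1/2}x(1+x)^{-1/2}$ lies in $\Sigma$. If
$a\in\mathcal P$ and $x\ge na$, then
$\|(1-u_x)a\|^2\le\|a(1+na)^{-1}a\|\le\|a\|/n$. By polarization the span of $\mathcal P$
is an ideal, so it is dense. Hence $(u_x)$ is an approximate unit.

Let $b$ be strictly positive and put $c_0=0$. Define
$c_{n}=c_{n-1}+(1-c_{n-1})^{1/2}u_x(1-c_{n-1})^{1/2}\le 1$, with $x$ so large that
\[
\|b(1-c_n)b\|=\|b(1-c_{n-1})^{1/2}(1-u_x)(1-c_{n-1})^{1/2}b\|<1/n .
\]
Then $(c_n)$ is an increasing approximate unit whose increments lie in $\Sigma$.
\end{proof}

Let $B$ be any Fell bundle over a non-discrete group $G$, and let $p$ be a central
projection in $M(B_e)$. Define systems
\[
\sM(T,C,p)=\big(L^2(T\cap C,p\HH),\ ((1_C\otimes p)E_g(T))_g\big),\qquad
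\sF_s=\big(p\HH,\ (pB_{sg^{-1}})_g\big)\quad(s\in G).
\]
By the estimate in \eqref{est}, the $g$-th space of $L^2(T\cap C)\otimes\sF_s$ contains
$C_c(T\cap C,pB_{sg^{-1}})$. The next proposition is the main step.

\begin{prop}\label{key}
Suppose $J=pB_e$ is $\sigma$-unital. There is a sequence $(s_j)$ in $C$ such that, with
$\sF=\bigoplus_j\sF_{s_j}$,
\[
\sM(T,C,p)\cong\ell^2(\kappa)\otimes\sF
\]
both for $T=G$ and for every sample $T$. Moreover $\KK(\sF)$ is a $\sigma$-unital
C*-algebra.
\end{prop}

\begin{proof}
For $s\in C$ let $\Gamma'_s$ be the set of $\xi\in\Gamma_s(G)$ which are supported in $C$
and satisfy $\xi(r)=p\xi(r)p$ for all $r$. Every element of $J$ is the value at $s$ of
some $\xi\in\Gamma'_s$. So the functions $r\mapsto\xi(r)\xi(r)^*$, with $\xi\in\Gamma'_s$
and $s\in C$, satisfy the hypotheses of Lemma \ref{unity} in $C_0(C,J)$. We obtain
$s_j\in C$ and $\xi_j\in\Gamma'_{s_j}$ such that
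\begin{equation}\label{pou}
\sum_j\xi_j(r)\xi_j(r)^*=p\quad\text{strictly in }M(J),\text{ for every }r\in C .
\end{equation}
This defines $\sF$, independently of $T$. The space $\KK(\sF)$ is the closure of the
finite matrices with $(j,l)$ entry in $pB_{s_js_l^{-1}}p$. It is a C*-algebra, and it is
$\sigma$-unital because its diagonal $\bigoplus_jJ$ contains an approximate unit for it.

Write $\sM=\sM(T,C,p)$. By Lemma \ref{swindle} it suffices to prove two inequalities.

\smallskip
\emph{Step 1: $\sM\le\ell^2(\kappa)\otimes\sF$.}
Since $\dim L^2(T\cap C)=\kappa$, we may replace the right hand side by
$\sN=\bigoplus_jL^2(T\cap C)\otimes\sF_{s_j}$. Define
\[
(wf)_j(r)=\xi_j(r)^*f(r),\qquad f\in L^2(T\cap C,p\HH).
\]
By \eqref{pou}, $w$ is an isometry. Let $\zeta\in(1_C\otimes p)\Gamma_g(T)$. The $j$-th
component of $w\zeta$ is $r\mapsto\xi_j(r)^*\zeta(r)$, which lies in
$C_c(T\cap C,pB_{s_jg^{-1}})$. The part of $w\zeta$ with $j>n$ has squared norm at most
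\[
\int_T\Big\|\zeta(r)^*\Big(p-\sum_{j\le n}\xi_j(r)\xi_j(r)^*\Big)\zeta(r)\Big\|\,dr .
\]
Since $\zeta(r)\zeta(r)^*\in J$, this tends to $0$ by \eqref{pou} and dominated
convergence. So $w\sM_g\subseteq\sN_g$. For $\varphi\in C_c(T\cap C)$ and
$b\in pB_{s_jg^{-1}}$, the adjoint sends the element $\varphi\otimes b$ of the $j$-th
summand to $r\mapsto\varphi(r)\xi_j(r)b$, which lies in $\sM_g$. So
$w^*\sN_g\subseteq\sM_g$.

\smallskip
\emph{Step 2: $\ell^2(\kappa)\otimes\sF\le\sM$.}
Fix $s\in C$. Let $\mathcal P_s$ be the set of $a\in J_+$ for which there is
$\eta\in\Gamma'_s$ with $\eta(r)^*\eta(r)=a$ for all $r$ in a neighbourhood of $s$.
Clearly $d^*\mathcal P_sd\subseteq\mathcal P_s$.

We claim that $(a-\varepsilon)_+\in\mathcal P_s$ for all $a\in J_+$ and $\varepsilon>0$.
Choose $\xi\in\Gamma'_s$ with $\xi(s)=a^{1/2}$, and a compact neighbourhood $K\subseteq C$
of $s$ on which $\|\xi(r)^*\xi(r)-a\|<\varepsilon$. If $a,b$ are positive elements of a
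C*-algebra and $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+=d^*bd$ for some $d$
\cite[Lemma 2.2]{KR}. Applying this in $C(K,J)$ gives $d\in C(K,J)$ with
$d(r)^*\xi(r)^*\xi(r)d(r)=(a-\varepsilon)_+$ on $K$. Multiplying $\xi d$ by a cutoff
function proves the claim.

Lemma \ref{unity} now applies to each $\mathcal P_{s_j}$. For each pair $n=(j,l)$ we get
$a_n\in J_+$, $\eta_n\in\Gamma'_{s_j}$ and a nonempty open set $V_n\subseteq C$ with
\[
\eta_n(r)^*\eta_n(r)=a_n\quad(r\in V_n),\qquad
\sum_la_{(j,l)}=p\quad\text{strictly in }M(J).
\]
Choose disjoint sets $W_n\subseteq T\cap V_n$ as in Lemma \ref{card}(iii), and isometries
$u_n:\ell^2(\kappa)\to L^2(T\cap C)$ with range $L^2(W_n)$. Define
\[
w_n:\ell^2(\kappa)\otimes p\HH\to L^2(T\cap C,p\HH),\qquad
w_n(x\otimes v)(r)=(u_nx)(r)\,\eta_n(r)v .
\]
These operators have orthogonal ranges, and $w_n^*w_n=1\otimes a_n$. So there is an
isometry $w$ whose restriction to the $j$-th summand is the strong sum
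$\sum_lw_{(j,l)}$.

Let $x\in\ell^2(\kappa)$ and $b\in pB_{s_jg^{-1}}$. Approximating $u_nx$ in $L^2$ by
elements of $C_c(T\cap C)$ shows that $w_n(x\otimes b)\in\sM_g$ for $n=(j,l)$. Moreover
\[
\Big\|\sum_{l>m}w_{(j,l)}(x\otimes b)\Big\|^2
=\|x\|^2\,\Big\|b^*\Big(p-\sum_{l\le m}a_{(j,l)}\Big)b\Big\|\longrightarrow0 .
\]
So $w$ maps $(\ell^2(\kappa)\otimes\sF)_g$ into $\sM_g$.

Finally let $\zeta\in(1_C\otimes p)\Gamma_g(T)$. Then $w^*1_{W_n}\zeta$ is $w_n^*\zeta$,
placed in the $j$-th summand. It is obtained by applying $u_n^*\otimes1$ to the element
$r\mapsto\eta_n(r)^*\zeta(r)$ of $C_c(T\cap C,pB_{s_jg^{-1}})$, so it lies in
$(\ell^2(\kappa)\otimes\sF)_g$. The series $w^*\zeta=\sum_nw^*1_{W_n}\zeta$ converges in
norm, because the $W_n$ are disjoint and $\sum_n\int_{W_n}\|\zeta(r)\|^2dr<\infty$. Thus
$w^*$ maps $\sM_g$ into $(\ell^2(\kappa)\otimes\sF)_g$.
\end{proof}

\begin{theorem}\label{fell}
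Let $B$ be a Fell bundle over a locally compact group $G$, and suppose that $B_e$ is a
$c_0$-direct sum of $\sigma$-unital C*-algebras. Then $k(B)\cong k_S(B)$ for every sample
$S$. If $G$ is not discrete, then $k(B)$ is stable.
\end{theorem}

\begin{proof}
For discrete $G$ this is \eqref{concrete}. Otherwise let $p_i\in M(B_e)$ be the
projections onto the summands. The support of $\xi\in\Gamma_g(T)$ meets finitely many
cosets $C$. Also $\sum_ip_i\xi(r)$ converges to $\xi(r)$ uniformly, because
$\{\xi(r)\xi(r)^*:r\in T\}$ is compact in $B_e$. Hence the system
$(L^2(T,\HH),(E_g(T))_g)$ is the direct sum of the systems $\sM(T,C,p_i)$. By
Proposition \ref{key} it is isomorphic to $\ell^2(\kappa)\otimes\sF'$, for a system $\sF'$
which is the same for $T=G$ and $T=S$. Therefore
$k_G(B)\cong\KK(\ell^2(\kappa))\otimes\KK(\sF')\cong k_S(B)$.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
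Let $h$ be a partial action of an arbitrary locally compact group $G$ on a paracompact
locally compact space $X$. Then the envelope algebra is the C*-algebra of an \'etale
equivalence relation. More precisely, for every sample $S$ of $G$,
\[
k(B)\cong C^*(R_S)=C^*_r(R_S).
\]
\end{theorem}

\begin{proof}
Samples exist by Lemma \ref{card}, and $C_0(X)$ is a direct sum of $\sigma$-unital
algebras. Apply Theorem \ref{fell} to $S^{-1}$, and then Proposition \ref{disc}.
\end{proof}

For example, the flow of any vector field on a second countable manifold has the same
envelope algebra as its restriction to the discrete group $\mathbb Q$.

We now show that the hypothesis on $X$ is needed. In the full or reduced C*-algebra of an
\'etale groupoid, twisted or not, the continuous functions vanishing at infinity on the
locally compact unit space form a commutative C*-subalgebra containing an approximate
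unit.

\begin{theorem}\label{sharp}
The following are equivalent for a locally compact group $G$.
\begin{enumerate}
\item[(i)] $G$ is discrete.
\item[(ii)] The envelope algebra of every partial action of $G$ on a locally compact space
is the C*-algebra of an \'etale equivalence relation.
\item[(iii)] Every such envelope algebra has a commutative C*-subalgebra containing an
approximate unit.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{disc} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) was just
noted. Suppose $G$ is not discrete. Let $\mathcal O$ be the set of nonempty open subsets of
$G$, and let $\lambda$ be an infinite cardinal with $|\mathcal O|,|L^2(G)|\le\lambda$. Choose
sets $A_1,A_2$ with $\lambda<|A_1|<|A_2|$. Writing $^+$ for the one-point compactification
of a discrete set, put
\[
W=A_1^+\times(A_2\times\mathcal O)^+ .
\]
Let $G$ act on $G\times W$ by left translation in the first variable. Restrict this action
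to the open set
\[
X=\{(r,a,b):a\ne\infty\}\ \cup\ \{(r,a,(c,V)):r\in V\}.
\]
For $w\in W$ and $k\in k(B)$, let $k[w]$ be $\pi_{(e,w)}(k)$ extended by zero to $L^2(G)$,
and put $k[\infty,\infty]=0$. By Proposition \ref{spec}, the representation $k\mapsto k[w]$
has essential subspace $L^2(G)$ at $w=(a,\infty)$ with $a\in A_1$, and $L^2(V)$ at
$w=(\infty,(c,V))$. If $k$ is a compactly supported kernel, then $k(r,s)(r,w)$, extended by
zero, is a continuous compactly supported function of $(r,s,w)$. It follows that
$w\mapsto k[w]$ is norm continuous for every $k\in k(B)$.

Suppose $D\subseteq k(B)$ is as in (iii). For each $a\in A_1$ choose $d_a\in D_+$ with
$d_a[a,\infty]\ne0$. A continuous map from the one-point compactification of a discrete set
to a metric space takes its value at $\infty$ outside a countable set. Since $|A_2|>|A_1|$,
there is therefore $c\in A_2$ with
\[
d_a[a,(c,V)]=d_a[a,\infty]\qquad(a\in A_1,\ V\in\mathcal O).
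\]
For each $V$ choose $D_V\subseteq D_+$, of cardinality at most $\lambda$, such that the
ranges of the operators $d[\infty,(c,V)]$, $d\in D_V$, span a dense subspace of $L^2(V)$.
Since $|A_1|>\lambda$, there is $a\in A_1$ with
\[
d[a,(c,V)]=d[\infty,(c,V)]\qquad(V\in\mathcal O,\ d\in D_V).
\]
Evaluate $d_ad=dd_a$ at $(a,(c,V))$. We find that the nonzero positive compact operator
$d_a[a,\infty]$ commutes with every $d[\infty,(c,V)]$, $d\in D_V$. So it commutes with $1_V$
for every open $V$, and hence with $C_0(G)$. A finite dimensional eigenspace of this operator
then contains a joint eigenvector for $C_0(G)$. Such a vector is supported at one point, which
is impossible because points have Haar measure zero.
\end{proof}

In \cite{EGG} the envelope algebra is shown to be AF for certain partial actions of
$\mathbb Z$ on the Cantor set. The relation $R_S$ gives the general statement.

\begin{cor}
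Let $G$ and $X$ be second countable. Then $k(B)$ is an AF-algebra if and only if $X$ is
totally disconnected. In that case $R_S$ is an AF equivalence relation for every sample $S$.
\end{cor}

\begin{proof}
The spectrum of an AF-algebra has a base of compact open sets. Since $X$ is a Hausdorff open
subset of the spectrum of $k(B)$, the condition is necessary. Conversely, let $X$ be totally
disconnected. Every compact subset of $R_S$ lies in a symmetric compact open set $E$ which
contains the diagonal of its range $K$. The set $K$ meets finitely many sets $\{s\}\times X$,
say $n$, so it contains at most $n$ points of each class. Hence $E^n$ is an equivalence relation
on $K$, and it is compact and open in $R_S$. So $R_S$ is an increasing union of a sequence of
compact open subrelations. These are finite disjoint unions of products of a full relation on a
finite set with a compact totally disconnected space \cite[Section 3]{GPS}. Their C*-algebras are
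AF, and so is $C^*(R_S)\cong k(B)$.
\end{proof}

\section{The envelope action as an action on an \'etale equivalence relation}

The group $G$ does not in general act on $R_S$, so the envelope action requires other relations.
Call an action on a C*-algebra \emph{\'etale} if it is the action on $C^*_r(\mathcal R)$ induced
by a continuous action by automorphisms on an \'etale equivalence relation $\mathcal R$. Recall
that $\gamma$ is \emph{cocycle conjugate} to $\beta$ if it is conjugate to
$\operatorname{Ad}u_t\circ\beta_t$, for a strictly continuous family of unitary multipliers with
$u_{st}=u_s\beta_s(u_t)$. Cocycle conjugate actions are Morita equivalent and have isomorphic
crossed products.

We first construct a linking algebra. Put $Y=X^e$. A \emph{measured cover} of $Y$ consists of a
locally compact space $\Lambda$, a continuous open surjection $q:\Lambda\to Y$, and Radon measures
$\mu_y$ with support $q^{-1}(y)$. We require that $y\mapsto\int\xi\,d\mu_y$ lie in $C_c(V)$
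whenever $V\subseteq Y$ is open and Hausdorff and $\xi\in C_c(q^{-1}V)$.

For $\xi,\eta\in C_c(q^{-1}V)$ let $\theta_{\xi,\eta}\in\prod_y\KK(L^2(\mu_y))$ be the field of
operators $f\mapsto\xi\int\bar\eta f\,d\mu_y$. Let $\KK(\Lambda)$ be the closed span of these
fields, as $V$ varies. It is a C*-algebra. Indeed, if $\xi',\eta'\in C_c(q^{-1}V')$, then
$c(y)=\int\bar\eta\xi'\,d\mu_y$ lies in $C_c(V\cap V')$, and
\begin{equation}\label{prod}
\theta_{\xi,\eta}\theta_{\xi',\eta'}=\theta_{(c\circ q)\xi,\,(c'\circ q)\eta'}
\end{equation}
for any $c'\in C_c(V\cap V')$ equal to $1$ on the support of $c$. By a partition of unity, it is
enough to let $V$ run over the translates of $X$. We need two examples, and their disjoint unions.

\begin{example}\label{covers}
(i) Let $\Omega=\{(r,y)\in G\times Y:ry\in X\}$, which is homeomorphic to $G\times X$. Give the
fibres $O_y$ Haar measure. By Proposition \ref{spec} and \eqref{rankone}, $\prod_y\pi_y$ identifies
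$k(B)$ with $\KK(\Omega)$.

(ii) Let $\psi:Z\to Y$ be a surjective local homeomorphism with $Z$ locally compact, and use
counting measures. The relation $R(\psi)=\{(z,z'):\psi(z)=\psi(z')\}$ is \'etale in the product
topology, and its regular representations act on the spaces $\ell^2(\psi^{-1}(y))$. Each
$\theta_{\xi,\eta}$ comes from $C_c(R(\psi))$, and each function supported in a sufficiently small
bisection has this form. So $\KK(Z)=C^*_r(R(\psi))$.
\end{example}

A clopen set $\Lambda'\subseteq\Lambda$ defines a projection $1_{\Lambda'}\in M(\KK(\Lambda))$.
The closed ideal of $\KK(\Lambda)$ generated by this projection \emph{depends only on
$q(\Lambda')$}. Namely, it is the closed span of the $\theta_{\xi,\eta}$ with
$V\subseteq q(\Lambda')$. This span is an ideal by \eqref{prod}, and it contains the corner of
$1_{\Lambda'}$. For the other inclusion, write
$\theta_{\xi,\eta}=\theta_{\xi,\zeta}\theta_{\zeta,\eta}$, where
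$\zeta\in C_c(\Lambda'\cap q^{-1}V)$ satisfies $\int|\zeta|^2d\mu_y=1$ for
$y\in q(\operatorname{supp}\xi)$.

\begin{lemma}\label{proj}
Let $\LL$ be a C*-algebra and let $P,Q\in M(\LL)$ be projections generating the same closed ideal of
$\LL$. Suppose that each of $P\LL P$ and $Q\LL Q$ is the tensor product of $\KK(\ell^2(\kappa))$
with a $\sigma$-unital C*-algebra. Then $P\LL\cong Q\LL$ as Hilbert $\LL$-modules.
\end{lemma}

\begin{proof}
Using matrix units, write $P\LL\cong\ell^2(\kappa)\otimes P_0\LL$ and
$Q\LL\cong\ell^2(\kappa)\otimes Q_0\LL$, where $P_0$ and $Q_0$ generate the same ideal and have
$\sigma$-unital corners. Then $E=Q_0\LL P_0$ is a full, countably generated Hilbert module over the
$\sigma$-unital algebra $D=P_0\LL P_0$. For any such module, $\ell^2\otimes E\cong\ell^2\otimes D$
\cite[Proposition 7.4]{La}. Tensoring over $D$ with $P_0\LL$ gives
$\ell^2\otimes Q_0\LL\cong\ell^2\otimes P_0\LL$. Now take the sum of $\kappa$ copies.
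\end{proof}

\begin{theorem}\label{equiv}
Let $h$ be a partial action of a locally compact group $G$ on a paracompact locally compact space.
The following are equivalent.
\begin{enumerate}
\item[(a)] The envelope action $\beta$ is cocycle conjugate to an \'etale action.
\item[(b)] The envelope action $\beta$ is Morita equivalent to an \'etale action.
\item[(c)] The partial action $h$ is locally globalizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b).

(b)$\Rightarrow$(c). Let the \'etale action be on $A=C^*_r(\mathcal R)$, and let $Z$ be the unit
space. Then $A$ is liminal, and its spectrum is equivariantly homeomorphic to $X^e$. For $z\in Z$,
the regular representation $\lambda_z$ on $\ell^2$ of the class of $z$ is irreducible. The points of
this class are exactly the eigencharacters of $C_0(Z)$ in $\lambda_z$. Put $\psi(z)=[\lambda_z]$.
This map is equivariant, and its fibres are the classes. It is continuous, because the vector state
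$\omega_z$ of $\delta_z$ depends weak* continuously on $z$.

The state $\omega_z$ is the only state of $A$ which restricts to evaluation at $z$ on $C_0(Z)$.
Indeed, if $f\in C_c(\mathcal R)$ is supported off the diagonal, then $\chi f\chi=0$ for every
$\chi\in C_c(Z)$ supported near enough to $z$. Let $U\subseteq Z$ be open, and let $\pi$ be an
irreducible representation which is nonzero on $C_0(U)$. Since $\pi(A)$ consists of compact
operators, $\pi(C_0(Z))$ has a joint eigenvector with character $z\in U$. So $\pi$ is equivalent to
$\lambda_z$. Thus $\psi(U)$ is the spectrum of the ideal generated by $C_0(U)$, and $\psi$ is open
and surjective.

Given $z$, the representation $\lambda_z$ is nonzero on an ideal Morita equivalent to some $I_g$.
This ideal is the algebra of compact operators on a Hilbert $C_0(X)$-module, and $\lambda_z$
restricts to its action on a fibre of that module. Lift $\delta_z$ to a module element of norm one,
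and let $a$ be the corresponding positive rank one operator. Then $\omega_z(a)=1$, and $a$ has trace
at most $1$ in every irreducible representation. So the open set $\{z':\omega_{z'}(a)>1/2\}$ meets
each class at most once. Hence $\psi$ is a local homeomorphism, and Proposition \ref{cover} gives (c).

(c)$\Rightarrow$(a). For discrete $G$ use Proposition \ref{disc}. Otherwise take $X^i$, $Z$ and
$Z_{C,i}$ as in Proposition \ref{cover}. Let $Z'=Z\times\kappa$, where $\kappa$ is discrete and $G$
acts trivially on it, and let $\psi':Z'\to Y$ be the induced map. Put $\LL=\KK(\Omega\sqcup Z')$. By
Example \ref{covers}, the corners of $1_\Omega$ and $1_{Z'}$ are $k(B)$ and $C^*_r(R(\psi'))$. Define
\[
(U_t\xi)(r,y)=\Delta(t)^{1/2}\xi(rt,t^{-1}y)\ \text{ on }\Omega,\qquad
(U_t\xi)(z)=\xi(t^{-1}z)\ \text{ on }Z' .
\]
These formulas give unitaries $L^2(\mu_y)\to L^2(\mu_{ty})$, and hence an action $\vartheta$ on $\LL$
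with $\vartheta_t(\theta_{\xi,\eta})=\theta_{U_t\xi,U_t\eta}$. It is continuous: for
$\xi\in C_c(q^{-1}V)$ and $t\to e$, the functions $U_t\xi$ tend to $\xi$ uniformly, with supports
eventually in a fixed compact subset of $q^{-1}V$. On the two corners $\vartheta$ restricts to $\beta$
and to an \'etale action $\gamma$.

Let $P_{C,i}$ and $Q_{C,i}$ be the projections defined by the clopen sets
\[
\{(r,y)\in\Omega:r\in C,\ ry\in X^i\}\qquad\text{and}\qquad Z_{C,i}\times\kappa .
\]
Both sets have image $C^{-1}X^i$ in $Y$, so the projections generate the same ideal. Under
\eqref{concrete}, $P_{C,i}$ corresponds to $1_C\otimes1_{X^i}$. By Proposition \ref{key} its corner has
the form required in Lemma \ref{proj}. So does the corner of $Q_{C,i}$, because $Z_{C,i}$ is
$\sigma$-compact. Hence $P_{C,i}\LL\cong Q_{C,i}\LL$. Summing over $C$ and $i$ gives
$1_\Omega\LL\cong1_{Z'}\LL$. So there is $v\in M(\LL)$ with $v^*v=1_\Omega$ and $vv^*=1_{Z'}$. Then
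$u_t=v^*\vartheta_t(v)$ is a strictly continuous unitary cocycle for $\beta$, and
\[
v^*\gamma_t(vkv^*)v=u_t\beta_t(k)u_t^*\qquad(k\in k(B)).\qedhere
\]
\end{proof}

\begin{cor}
If $X$ is paracompact and $h$ is locally globalizable, for instance free, then there is a continuous
action of $G$ on an \'etale equivalence relation $\mathcal R$ with $C^*_r(\mathcal R)\cong k(B)$ and
$C^*_r(\mathcal R)\rtimes G\cong k(B)\rtimes_\beta G$. This holds for both full and reduced crossed
products.
\end{cor}

\begin{remark}
The cocycle cannot be avoided. Let the circle group $\mathbb T$ act on a point. Then $\beta$ is a
nontrivial action on $\KK(L^2(\mathbb T))$. By the proof of (b)$\Rightarrow$(c), an \'etale equivalence
relation with this C*-algebra has discrete unit space, so $\mathbb T$ can only act trivially on it.
\end{remark}

We finish by determining the groups for which Theorem \ref{equiv} always applies. The obstruction
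excludes all twisted \'etale groupoids, even up to Morita equivalence.

\begin{prop}\label{obstr}
Let $\gamma$ be a continuous action of $\R$ on a liminal C*-algebra $A$ whose spectrum is equivariantly
homeomorphic to the space $X^e$ of Example \ref{flow}. Then no invariant commutative C*-subalgebra of $A$
contains an approximate unit.
\end{prop}

\begin{proof}
Write $\sigma_y$ for the irreducible representation at $y$. For $b\in A$, the function
$y\mapsto\|\sigma_y(b)\|$ is lower semicontinuous, and the sets where it is at least $\varepsilon>0$ are
compact \cite[3.3.2, 3.3.7]{Di}. So it is continuous at every point that can be separated from all other
points. This applies to $\infty$ and to the points of $\R\times(0,1)$.

Suppose $D$ is such a subalgebra. Then $\sigma_\infty(D)$ contains a nonzero projection, which we lift to a
positive contraction $f\in D$. For $y$ near $\infty$ we have $\|\sigma_y(f-f^2)\|<3/16$ and
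$\|\sigma_y(f)\|>3/4$. After applying functional calculus, we may assume that $\sigma_y(f)$ is a nonzero
projection for all $y$ in a neighbourhood of $\infty$. For some $u_0>0$ and $v_0\in(0,1)$, this
neighbourhood contains every $(u,v)\in X$ with $|u|\ge u_0$ or $v=v_0$.

Fix $u\ge u_0$ and put $b=\gamma_u(f)-\gamma_{-u}(f)$. For $0<v<1$ the operators
$\sigma_{(0,v)}(\gamma_t(f))$, $t\in\R$, commute with each other. They are projections if $|t|\ge u_0$ or
$v=v_0$. Two commuting projections are at distance $0$ or $1$. For $v=v_0$ we thus have a norm continuous path
of commuting projections, which must be constant. So the continuous function
$v\mapsto\|\sigma_{(0,v)}(b)\|$ takes values in $\{0,1\}$ and vanishes at $v_0$. It therefore vanishes on
$(0,1)$. Lower semicontinuity gives $\sigma_{a_0}(b)=0$, whence
\[
\|\sigma_{a_u}(f)\|=\|\sigma_{a_{-u}}(f)\|=1\qquad(u\ge u_0).
\]
So the points $a_u$, $u\ge u_0$, lie in a compact set. But they have no cluster point as $u\to+\infty$.
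\end{proof}

\begin{theorem}\label{groups}
The following are equivalent for a locally compact group $G$.
\begin{enumerate}
\item[(i)] The identity component $G_0$ is compact.
\item[(ii)] For every partial action of $G$ on a paracompact locally compact space, the envelope action is
cocycle conjugate to an \'etale action.
\item[(iii)] Every such envelope action is Morita equivalent to an action which preserves a commutative
C*-subalgebra containing an approximate unit.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{isotropy} and Theorem \ref{equiv} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is
clear.

Suppose $G_0$ is not compact. By Iwasawa's theorem \cite{Iw}, there is a topological isomorphism $l$ of $\R$
onto a closed subgroup $L\subseteq G_0$. Choose a Bruhat function $\varphi$ \cite[Section 2.6]{Fo}. Thus
$\varphi\ge0$ is continuous on $G$, its support meets $KL$ in a compact set for each compact $K$, and
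$\int\varphi(gl(t))\,dt=1$ for all $g$. The continuous function $m(g)=\int t\,\varphi(gl(t))\,dt$ satisfies
$m(gl(s))=m(g)-s$. So $\tau(gL)=g\,l(m(g)-m(e))$ is a continuous section of $G\to G/L$ with $\tau(L)=e$.

Let $X$ and $X^e$ be as in Example \ref{flow}, with $L$ acting through $l$. Let $G$ act on $Y'=G/L\times X^e$ by
\[
g(\omega,y)=\big(g\omega,\ (\tau(g\omega)^{-1}g\,\tau(\omega))\,y\big).
\]
The open set $X'=G/L\times X$ is locally compact and paracompact, and it meets every orbit. So $Y'$ is the
envelope space of the restricted partial action on $X'$.

Any action Morita equivalent to the corresponding envelope action is on a liminal algebra whose spectrum is
equivariantly homeomorphic to $Y'$. The closed $L$-invariant subset $\{L\}\times X^e$ determines a quotient to
which Proposition \ref{obstr} applies. An invariant commutative subalgebra containing an approximate unit would
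map onto such a subalgebra of this quotient. So (iii) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} F. Abadie, Enveloping actions and Takai duality for partial actions,
\emph{J. Funct. Anal.} 197 (2003), 14--67.

\bibitem{Ab2} F. Abadie, Kernels of Fell bundles tensor products, arXiv:2412.12440.

\bibitem{Ak} C. A. Akemann, Approximate units and maximal abelian C*-subalgebras,
\emph{Pacific J. Math.} 33 (1970), 543--550.

\bibitem{BK} T. Bice and P. Koszmider, C*-algebras with and without $\ll$-increasing approximate units,
arXiv:1707.09287.

\bibitem{Br} L. G. Brown, Stable isomorphism of hereditary subalgebras of C*-algebras,
\emph{Pacific J. Math.} 71 (1977), 335--348.

\bibitem{CHR} L. O. Clark, A. an Huef and I. Raeburn, The equivalence relations of local homeomorphisms and
Fell algebras, \emph{New York J. Math.} 19 (2013), 367--394.

\bibitem{Co} F. Combes, Crossed products and Morita equivalence,
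\emph{Proc. London Math. Soc.} 49 (1984), 289--306.

\bibitem{DS} C. Debord and G. Skandalis, Stability of Lie groupoid C*-algebras,
\emph{J. Geom. Phys.} 105 (2016), 66--74.

\bibitem{Di} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{En} R. Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{EGG} R. Exel, T. Giordano and D. Gon\c calves, Envelope algebras of partial actions as groupoid
C*-algebras, arXiv preprint, June 2008; \emph{J. Operator Theory} 65 (2011), 197--210.

\bibitem{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of $*$-Algebras, Locally Compact Groups, and
Banach $*$-Algebraic Bundles}, Academic Press, 1988.

\bibitem{Fo} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, 1995.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, Affable equivalence relations and orbit structure of
Cantor dynamical systems, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 441--475.

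\bibitem{HS} M. Hilsum and G. Skandalis, Stabilit\'e des C*-alg\`ebres de feuilletages,
\emph{Ann. Inst. Fourier} 33 (1983), 201--208.

\bibitem{HKS} A. an Huef, A. Kumjian and A. Sims, A Dixmier--Douady theorem for Fell algebras,
\emph{J. Funct. Anal.} 260 (2011), 1543--1581.

\bibitem{Iw} K. Iwasawa, On some types of topological groups, \emph{Ann. of Math.} 50 (1949), 507--558.

\bibitem{KMQW} S. Kaliszewski, P. S. Muhly, J. Quigg and D. P. Williams, Coactions and Fell bundles,
\emph{New York J. Math.} 16 (2010), 315--359.

\bibitem{KQR} S. Kaliszewski, J. Quigg and I. Raeburn, Skew products and crossed products by coactions,
\emph{J. Operator Theory} 46 (2001), 411--433.

\bibitem{KR} E. Kirchberg and M. R\o rdam, Infinite non-simple C*-algebras: absorbing the Cuntz algebra
$\mathcal O_\infty$, \emph{Adv. Math.} 167 (2002), 195--264.

\bibitem{La} E. C. Lance, \emph{Hilbert C*-Modules}, Cambridge University Press, 1995.

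\end{thebibliography}

\end{document}
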